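\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Proper Coloring for Homothets of Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keszegh and P\'alv\"olgyi proved that for every convex polygon there is an $m$ such that every finite planar point set has a $3$-coloring in which no homothet of the polygon with at least $m$ points is monochromatic.
We give a short, self-contained proof, in which $m$ depends only on the number of sides.
With one more lemma, the same argument shows that two colors are enough.
\end{abstract}

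\section{Introduction}\label{sec:intro}

This note is about the following coloring problem.
A convex polygon $D$ is fixed and a finite planar point set $S$ is given.
We look for a coloring of $S$ with few colors in which no \emph{homothet}\footnote{A homothet of $D$ is a set $\lambda D+v$ with $\lambda>0$ and $v\in\mathbb R^2$. The polygon may be open or closed.} of $D$ that contains many points of $S$ is monochromatic.

Keszegh and P\'alv\"olgyi \cite{KP} showed that three colors always suffice.
Their threshold for ``many'' depends on the shape of $D$, and they conjectured that this can be avoided.
We give a simpler proof of their theorem, which also removes the dependence on the shape.

\begin{theorem}\label{thm:three}
Let $D$ be a convex $n$-gon and let $m=8n(3^n+n)^2$.
Every finite planar point set has a $3$-coloring in which no homothet of $D$ containing at least $m$ of the points is monochromatic.
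\end{theorem}

The coloring is greedy, and the proof relies on no earlier result.
In particular, it needs no Delaunay triangulation, no theorem on coloring planar graphs, no self-coverability and no recoloring.

In our proof the third color only serves to collect the leftover points.
We can do without it if $m$ is allowed to depend on the shape.
This answers a question that is listed as open in the recent survey \cite[Problem 4.8]{survey}.

\begin{theorem}\label{thm:two}
For every convex polygon $D$ there is an $m$ such that every finite planar point set has a $2$-coloring in which no homothet of $D$ containing at least $m$ of the points is monochromatic.
\end{theorem}

In the remainder of this section we discuss earlier work.
Section \ref{sec:chains} introduces monotone chains and collects three simple facts about homothets.
Section \ref{sec:framework} describes the coloring and reduces Theorem \ref{thm:three} to one lemma, which is proved in Section \ref{sec:three}.
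In Section \ref{sec:two} we prove Theorem \ref{thm:two}, and in Section \ref{sec:further} we mention some open questions.

\subsection*{Previous results.}

The subject goes back to Pach \cite{P80}, who asked about translates of a convex set.
For translates, two colors are enough for every convex polygon \cite{PT}, but not for the disk \cite{PP}.
For homothets, two colors were known to be enough for triangles \cite{octants} and for parallelograms \cite{AKV}.
For disks of arbitrary radii even three colors are too few, as Dam\'asdi and P\'alv\"olgyi \cite{DP} showed.
Since disks can be approximated by regular polygons, the $m$ of Theorem \ref{thm:three} cannot be independent of $n$.
See \cite{survey} for much more.

The only earlier proof of the three-color theorem that we know of is the original one \cite{KP}, which builds on the method of Ackerman, Keszegh and Vizer \cite{AKV}.
It first colors the generalized Delaunay triangulation of $S$ so that the monochromatic components are paths, by a theorem of Poh \cite{Poh} and Goddard \cite{Goddard}.
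Then it recolors some points of these paths.
The result is verified by an analysis of how the paths can meet a homothet, combined with the self-coverability of convex polygons \cite{selfcover}.

We borrow several ideas from these works.
Our chains of four points play a role similar to that of the \emph{good $3$-paths} of \cite{AKV}, although they need not be paths of the Delaunay triangulation.
That is what allows us to find them for every polygon, by a standard argument of Erd\H os--Szekeres type.
The plan of bounding the number of selected points that one homothet can separate from both of their neighbors comes from \cite{AKV,KP}.
Properly $2$-coloring an auxiliary forest is the method of \cite{octants}.

\section{Monotone chains}\label{sec:chains}

Throughout the paper $D$ is a convex $n$-gon, ``homothet'' means a homothet of $D$, and
\[ t=3^n+n. \]
A \emph{range} is the intersection of $S$ with a homothet.
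After a slight enlargement or shrinking, every range is cut out by a homothet that has no point of $S$ on its boundary.
So open and closed homothets give the same ranges, and we take $D$ to be closed.
It also follows that every range remains a range after a small perturbation of $S$.
Thus we may assume that no line through two points of $S$ is parallel to a side of $D$, and that no three points of $S$ are collinear.

The lines through the origin that are parallel to the sides of $D$ cut the plane into $2d$ open cones, which form $d\le n$ opposite pairs.
Choose one cone from each pair, call them $C_1,\dots,C_d$, and write $p<_i q$ if $q-p\in C_i$.
These are $d$ partial orders on the plane, and any two points of $S$ are comparable in one of them.
A \emph{monotone chain} is a chain in one of these orders.

A homothet is defined by $n$ inequalities of the form $f_j\le \text{const}$, where $f_j$ is a linear function that is constant on the $j$-th side.
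Each $f_j$ has constant sign on each $C_i$, so it is monotone along every monotone chain.
This gives the following.

\begin{observation}\label{obs:between}
If $p<_i q<_i r$, then every homothet that contains $p$ and $r$ also contains $q$.
\end{observation}

Next we find monotone chains, using the labeling from Seidenberg's proof \cite{Seidenberg} of the Erd\H os--Szekeres theorem \cite{ES}.

\begin{proposition}\label{prop:chain}
Every homothet with more than $3^n$ points of $S$ contains a homothet $K$ with at most $t$ points of $S$, four of which form a monotone chain.
\end{proposition}
\begin{proof}
Shrink the homothet continuously from an interior point.
At any moment each side contains at most one point of $S$, so at most $n$ points leave at a time.
Hence we reach a homothet $K$ with $3^n<|K\cap S|\le t$.
Label each $p\in K\cap S$ by the vector whose $i$-th entry is the size of the longest $<_i$-chain in $K\cap S$ that ends at $p$.
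If $p<_i q$, then the $i$-th entries of their labels differ, so all labels are distinct.
As there are more than $3^d$ labels, some entry is at least $4$.
\end{proof}

The last fact is a form of the well-known pseudo-disk property of homothets (see, e.g., \cite{Ma}).
We include a proof for completeness.

\begin{proposition}\label{prop:connected}
If $K$ and $L$ are homothets, then $L\setminus K$ is connected (or empty).
\end{proposition}
\begin{proof}
Let $K$ and $L$ be given by the inequalities $f_j\le k_j$ and $f_j\le \ell_j$, respectively.
Then $L\setminus K$ is the union of the convex sets $L\cap\{f_j>k_j\}$ over all $j$ with $\ell_j>k_j$, and each of these sets contains the $j$-th side of $L$.
So it is enough to see that the sides with $\ell_j>k_j$ are consecutive.

If $L=K+v$, these are the sides with $f_j(v)>0$, which are consecutive.
Otherwise we can choose the origin so that $L=\lambda K$, and then $\ell_j-k_j$ has the sign of $(\lambda-1)\ell_j$.
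The sides with $\ell_j<0$ are those visible from the origin, so they are consecutive.
The same holds for the sides with $\ell_j\le 0$, and hence for those with $\ell_j>0$.
\end{proof}

\section{Framework}\label{sec:framework}

We mark points of $S$, two at a time.
As long as some homothet contains more than $3^n$ points of $S$ and no marked point, perform the following step.

\begin{quote}
By Proposition \ref{prop:chain}, choose a homothet $K$ that contains at most $t$ points of $S$, none of them marked, among which there is a monotone chain
\[ a<_i p<_i p'<_i b. \]
Mark $p$ and $p'$, and draw the two \emph{arrows} $p\to a$ and $p'\to b$.
\end{quote}

We call $K$ the \emph{witness}, and $a$ and $b$ the \emph{ends}, of both $p$ and $p'$.
When the process stops,
\begin{itemize}
\item[(i)] a homothet with no marked point contains at most $3^n$ points of $S$.
\end{itemize}
We say that a homothet $L$ \emph{cuts off} a marked point if $L$ contains this point but neither of its ends.
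By Observation \ref{obs:between}, if $L$ contains $a$ and one of $p,p'$, then it contains both $a$ and $p$.
Likewise, if $L$ contains $b$ and one of $p,p'$, then it contains both $p'$ and $b$.
Therefore,
\begin{itemize}
\item[(ii)] a homothet that contains no two points joined by an arrow cuts off all of its marked points.
\end{itemize}

Now we define the coloring.
Color the unmarked points green.
Exactly one arrow leaves each marked point, and its target is marked in a later step or never.
So we can go through the marked points in reverse order and color each of them red or blue, differently from the target of its arrow.

By (i), a green homothet contains at most $3^n$ points.
In a red or blue homothet all points are marked and no two are joined by an arrow, so by (ii) they are all cut off.
Thus Theorem \ref{thm:three} follows from the next lemma.

\begin{lemma}\label{lem:main}
Every homothet cuts off fewer than $8nt^2$ marked points.
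\end{lemma}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

It remains to prove Lemma \ref{lem:main}.
Fix a homothet $L$.
For a marked point $p$, denote its witness by $K_p$ and its ends by $a_p$ and $b_p$, where $a_p<_i p<_i b_p$.
We fix $i$, and show that $L$ cuts off fewer than $8t^2$ points whose chain belongs to this order.

Choose affine coordinates $x,y$ in which $C_i$ is the open positive quadrant, and write $<$ for $<_i$.
Thus $p<q$ means that $q$ is northeast of $p$.
The axes are parallel to sides of $D$, so no two points of $S$ share a coordinate.

Let $p$ be cut off by $L$.
Extend the path $a_p\,p\,b_p$ by halflines of slope $1$, downwards from $a_p$ and upwards from $b_p$.
The resulting curve $\gamma_p$ is the graph of an increasing function.
The path lies in $K_p$.
The halflines avoid $L$ by Observation \ref{obs:between}, because $p\in L$ and $a_p,b_p\notin L$.
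Hence $\gamma_p$ avoids $L\setminus K_p$, and by Proposition \ref{prop:connected} this set lies entirely below or entirely above $\gamma_p$.
Swapping the coordinates exchanges the two cases.
So it is enough to show that the set $X$ of those points $p$ for which $L\setminus K_p$ is below $\gamma_p$ has fewer than $4t^2$ elements.

Repeatedly select a remaining point $p$ of $X$ that was marked earliest, and discard all points of $X\cap K_p$.
The set $Y$ of selected points has size at least $|X|/t$.
If $p$ is selected before $q$, then $q\notin K_p$.
So $q$ was marked in a later step than $p$, which gives $p\notin K_q$ as well.
Consequently, for any two distinct $p,q\in Y$, the point $q$ is below $\gamma_p$, and so
\begin{equation}\label{eq:nw}
q \text{ is not northwest of any point of } \gamma_p.
\end{equation}
In particular, $Y$ is a chain with respect to $<$.

\begin{figure}[ht]
\centering
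\begin{tikzpicture}[scale=1.15]
\fill[black!8] (-0.7,-0.9) rectangle (4.6,2.1);
\draw (-0.7,-0.9)--(-0.7,2.1)--(4.6,2.1);
\node at (4.1,-0.4) {$L$};
\draw (-1.6,-0.5)--(0,0);
\draw[very thick] (0,0)--(1.5,2.6);
\draw[very thick] (-1.3,0.9)--(3,1.5);
\draw (3,1.5)--(3.8,2.7);
\fill (-1.6,-0.5) circle (2pt) node[left] {$a_p$};
\fill (0,0) circle (2pt) node[below right] {$p$};
\fill (1.5,2.6) circle (2pt) node[above] {$b_p$};
\fill (-1.3,0.9) circle (2pt) node[left] {$a_q$};
\fill (3,1.5) circle (2pt) node[below right] {$q$};
\fill (3.8,2.7) circle (2pt) node[above] {$b_q$};
\end{tikzpicture}
\caption{Proof of Proposition \ref{prop:cross}. The two bold segments cross.}
\label{fig:cross}
\end{figure}

\begin{proposition}\label{prop:cross}
If $p<q$ are in $Y$, then $a_p\ne a_q$ and $b_p\ne b_q$.
Moreover, $b_p\in K_q$ or $a_q\in K_p$.
\end{proposition}
\begin{proof}
By Observation \ref{obs:between}, $b_p<q$ would give $b_p\in L$, and $q<b_p$ would give $q\in K_p$.
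So by \eqref{eq:nw}, $b_p$ is northwest of $q$.
Similarly, $p<a_q$ would give $a_q\in L$, and $a_q<p$ would give $p\in K_q$.
So by \eqref{eq:nw}, with the roles of $p$ and $q$ exchanged, $a_q$ is northwest of $p$.
Thus
\[ x(a_q)<x(p)<x(b_p)<x(q)\qquad\text{and}\qquad y(p)<y(a_q)<y(q)<y(b_p). \]
As $y(a_p)<y(p)$ and $x(q)<x(b_q)$, the first assertion follows.
The inequalities also show that the segments $pb_p$ and $a_qq$ cross (see Figure \ref{fig:cross}).

Suppose that $b_p\notin K_q$ and $a_q\notin K_p$.
The segment $pb_p$ meets the convex set $K_q$ and has both endpoints outside it.
So its line meets $K_q$ only within this segment, which lies in $K_p$.
Hence this line avoids $K_q\setminus K_p$.
But it separates the points $a_q$ and $q$ of $K_q\setminus K_p$, contradicting Proposition \ref{prop:connected}.
\end{proof}

By Proposition \ref{prop:cross}, for each pair of points of $Y$ the witness of one contains an end of the other.
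For $p\in Y$ the points $a_p$ are all distinct, and so are the points $b_p$.
A witness contains at most $t$ points of $S$, two of which are its own ends, so it accounts for at most $2(t-1)$ pairs.
Therefore
\[ \binom{|Y|}{2}\le 2(t-1)|Y|, \]
which gives $|Y|<4t$ and $|X|<4t^2$.
This completes the proof of Lemma \ref{lem:main} and of Theorem \ref{thm:three}.\qed

\section{Two colors}\label{sec:two}

For Theorem \ref{thm:two} we need to be able to remove a given point from a range while keeping a fixed fraction of the others.
This is a weak form of the self-coverability theorem of \cite{selfcover}.
We prove it directly, using an observation on angles from \cite{AKV}.

\begin{lemma}\label{lem:avoid}
There is a constant $c\ge 2$, depending only on $D$, such that for every range $Q$ with at least $c$ points and every $z\in Q$, some range contained in $Q\setminus\{z\}$ has at least $|Q|/c$ points.
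\end{lemma}
\begin{proof}
For each side of $D$, a large enough circle through its endpoints encloses $D$.
So there is an $\alpha>0$ such that every side subtends an angle of at least $\alpha$ at every point of $D$ not on that side.
Fix an integer $k>4\pi/\alpha$ and let $c=6k$.

Let $L$ be a homothet with $L\cap S=Q$ that contains $Q$ in its interior.
Split the full angle around $z$ into $k$ equal sectors, each of angle less than $\alpha/2$.
One of them contains at least $(|Q|-1)/k$ points of $Q\setminus\{z\}$, and no two of these are collinear with $z$.
So some halfline $h$ from $z$ splits this sector in such a way that at least
\[ \frac{|Q|-1}{2k}-1\ge \frac{|Q|}{c} \]
of these points lie strictly on each side of it.

Let $w$ be the point where $h$ leaves $L$, and let $s$ be a side of $L$ through $w$.
Shrink $L$ from $w$ until $z$ reaches the boundary.
We get a homothet $L'\subset L$ with a side $s'$ such that $w\in s'\subset s$.
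The triangle spanned by $z$ and $s'$ lies in $L'$.
Its angle at $z$ is at least $\alpha$ and contains $h$, so it extends by at least $\alpha/2$ on one side of $h$.
Since $s'$ is on the boundary of $L$, the triangle is the whole part of $L$ within this angle.
Hence the interior of $L'$ contains at least $|Q|/c$ points of $Q$.
It does not contain $z$, so it cuts out the required range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Mark the points as in Section \ref{sec:framework}, but color the unmarked points red instead of green.
As before, go through the marked points in reverse order and color each of them red or blue, differently from the target of its arrow.

Let $M=8nt^2$ and $m=(3^n+1)c^M$, and suppose that a range with at least $m$ points is monochromatic.
By (ii) and Lemma \ref{lem:main}, it has fewer than $M$ marked points.
Removing these one by one with Lemma \ref{lem:avoid}, we arrive at a range with more than $3^n$ points, none of them marked.
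This contradicts (i).
\end{proof}

Keszegh and P\'alv\"olgyi \cite{selfcover} proved that if a convex polygon satisfies the conclusion of Theorem \ref{thm:two}, then it also satisfies the conclusion of the next statement.
So this now holds unconditionally.

\begin{corollary}\label{cor:poly}
For every convex polygon $D$ there is a constant $\beta$ such that for every $k\ge2$, every finite planar point set has a $k$-coloring in which every homothet of $D$ containing at least $k^\beta$ of the points contains all $k$ colors.
\end{corollary}

\section{Further remarks}\label{sec:further}

The threshold in \cite{KP} is $O(c_Dn^2)$, where the self-coverability constant $c_D$ is unbounded already for quadrilaterals \cite{selfcover}.
The threshold in Theorem \ref{thm:three} is the same for all $n$-gons, but it is exponential in $n$, so it is the weaker one when $n$ is large and $c_D$ is moderate.
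Is there a threshold that is independent of the shape and polynomial in $n$?

In the proof of Theorem \ref{thm:two}, the shape of $D$ enters only through Lemma \ref{lem:avoid}.
We do not know whether two colors suffice with an $m$ that depends only on $n$.
We also do not know whether $k^\beta$ in Corollary \ref{cor:poly} can be replaced by a linear function of $k$.

\end{document}
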